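# A nonlinear two-component law for charged particle production in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a thermal component, initially proportional to the density of participants, that is heated by a power-law (mini-jet) component proportional to the density of binary collisions. The expansion is boost invariant, and the feedback of the heating on the energy loss is kept to all orders. The two contributions do not add. The final entropy per unit area is $[(A_s n_{part})^{1/\nu}+\chi B_h n_{coll}]^{\nu}$, with $\nu=2/3$, $3/5$ and $1/2$ for Bethe–Heitler, LPM and collisional energy loss. The factor $\chi$ has explicit bounds, and $B_h$ is expressed through the parameters $T$ and $N$ of the $pp$ spectrum. For a wide class of loss laws, the thermal yield of geometrically similar collisions is proved to grow as $N_{part}^\alpha$ with $11/12\le\alpha\le7/6$ at every collision energy. Finally, quenching is shown to leave the index $N$ unchanged.

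## I. Introduction

The charged particle density in nuclear collisions is traditionally divided into a soft part, proportional to the number of participants, and a hard part, proportional to the number of binary collisions [1]:

$$dN_{ch}/d\eta=A\,N_{part}+B\,N_{coll}. \tag{1}$$

This form is still used to calibrate centrality [2]. A second division, due to Bylinkin and Rostovtsev [3], concerns the spectrum:

$$\frac{d^2\sigma}{d\eta\,dp_T^2}=A_e\,e^{-E_{Tkin}/T_e}+\frac{A_p}{\left(1+p_T^2/(T^2N)\right)^N}. \tag{2}$$

Bylinkin, Chernyavskaya and Rostovtsev [4] sought a link between the two by fitting RHIC and LHC spectra with a thermal term and two power-law terms. At both colliders the density of the mid-$p_T$ term grew as $N_{part}^{1.14}$, and the thermal transverse energy as $N_{part}^{1.31}$. The high-$p_T$ term kept the $pp$ index, while the mid-$p_T$ term followed

$$N/N_{pp}=0.02\,N_{part}^{0.53}+0.97,\qquad T/T_{pp}=0.07\,N_{part}^{0.30}+0.91. \tag{3}$$

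They attributed these trends to mini-jets that lose energy and feed the thermal component, but did not calculate this process. String clustering has since been proposed as an explanation for the growth of $T$ and $N$ [5].

The physical meaning of (1) has been disputed [6], and current phenomenology favors an entropy density $(t_1t_2)^\nu$, where $t_{1,2}$ are the thicknesses of the nuclei. The value $\nu=1/2$ works well empirically [7], and ultracentral collisions are sensitive to $\nu$ [8]. Mini-jet saturation gives a similar power by suppressing the initial production [9]. The hydrodynamic attractor gives an entropy proportional to the $2/3$ power of the initial energy [10], provided the relaxation time depends on the temperature alone. Stopping times that depend on the parton momentum have been treated by parametric estimates in the bottom-up scenario [11] and by simulations [12].

In this paper we treat the coupled evolution of the two components analytically and derive the formula that replaces (1). It contains the powers of [7] and [10] as limiting cases. The intermediate power $3/5$ is implicit in the estimates of [11]. To our knowledge, the general law (13), its coefficient and error bounds, and the bounds (8) for general loss laws are new.

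The model is the following. At each transverse point the soft component is an ideal conformal fluid in Bjorken expansion [13], with temperature $\Theta$ and entropy density $g\Theta^3$. Its entropy per unit area and rapidity is $S=g\Theta^3\tau$, and it starts from $S_0=A_sn_{part}>0$. The mini-jets carry an energy $\varepsilon\propto n_{coll}$ per unit area and rapidity. Here $n_{part}$ and $n_{coll}$ are transverse densities. The energy lost by the mini-jets thermalizes locally, so that $\Theta\,dS=dE$.

To describe the loss, divide the mini-jet energy into small portions $i$. A portion is deposited at the time $\tau_i$ when a variable $w_i$, initially zero, reaches a given threshold. This variable obeys

$$\frac{dw_i}{d\tau}=F_i(w_i,\Theta),\qquad 0\le b_-\le\frac{\partial\ln F_i}{\partial\ln\Theta}\le b_+\le2. \tag{4}$$

We take $F_i$ positive and, within each of finitely many stages in $w_i$, regular enough for solutions to be unique. This description covers:

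- continuous loss with any momentum dependence, where $w_i$ is the energy lost by the parent;
- branching cascades whose rates share a factor $\Theta^b$, where the thresholds are random;
- formation times, which are initial stages with $b=0$.

Bethe–Heitler, Landau–Pomeranchuk–Migdal (LPM) and collisional loss have $b=1$, $3/2$ and $2$.

Since $\Theta=(S/g\tau)^{1/3}$, the relation $\Theta\,dS=dE$ integrates to

$$\Delta(\tau)\equiv S^{4/3}(\tau)-S_0^{4/3}=\tfrac43\,g^{1/3}\varepsilon\,\big\langle\tau_i^{1/3}\,\theta(\tau-\tau_i)\big\rangle_E, \tag{5}$$

where the average is weighted by energy. We assume that $S$ is continuous and has a finite limit $S_f$. The thermal hadron density is proportional to $\int d^2x\,S_f$.

Viscosity, transverse flow, shadowing and the energy of escaping mini-jets are neglected. The model therefore requires stopping times shorter than the transverse size of the system. In the simulations of [12], deposition begins to saturate near 3 fm/$c$.

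## II. Charged hadron densities

We first ask how fast the thermal yield can grow, without choosing a loss law. Take two transverse points, possibly in different collisions at the same energy, with $\tilde\varepsilon=\ell\varepsilon$ and $\tilde S_0=\ell^\gamma S_0$, where $\ell>1$. Put

$$c_\pm=\frac{b_\pm}{4(3-b_\pm)}\le\frac12, \tag{6}$$

and let $\nu_\pm$ be any numbers that satisfy

$$0<\nu_-\le\gamma\le\nu_+,\qquad \nu_-+c_+\nu_+\le\tfrac34\le\nu_++c_-\nu_-. \tag{7}$$

Then

$$\ell^{\nu_-}\le\tilde S_f/S_f\le\ell^{\nu_+}. \tag{8}$$

To prove this we may assume $\nu_-<\gamma<\nu_+$. Indeed, (7) survives the change $\nu_\pm\to\nu_\pm\pm\delta$ for small $\delta>0$, and $\delta$ can be sent to zero at the end. Define $r_\pm=\ell^{-4c_\pm\nu_\pm}$. We claim that for all $\tau$

$$\ell^{\nu_-}S(\tau/r_-)<\tilde S(\tau)<\ell^{\nu_+}S(\tau/r_+). \tag{9}$$

This holds at $\tau=0$. Suppose that it first fails at $\tau_*$. For $\tau\le\tau_*$ we then have

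$$q_-\Theta(\tau/r_-)\le\tilde\Theta(\tau)\le q_+\Theta(\tau/r_+),\qquad q_\pm=\ell^{\nu_\pm/(3-b_\pm)}>1.$$

Since $q_\pm^{b_\pm}=1/r_\pm$, condition (4) gives

$$r_-^{-1}F_i\big(w,\Theta(\tau/r_-)\big)\le F_i\big(w,\tilde\Theta(\tau)\big)\le r_+^{-1}F_i\big(w,\Theta(\tau/r_+)\big).$$

The outer expressions are the rates that govern $w_i(\tau/r_-)$ and $w_i(\tau/r_+)$. The comparison theorem for differential equations yields

$$w_i(\tau/r_-)\le\tilde w_i(\tau)\le w_i(\tau/r_+),\qquad\tau\le\tau_*. \tag{10}$$

Consider the set of portions with $\tilde\tau_i\le\tau_*$. By (10), it contains all portions with $\tau_i\le\tau_*/r_-$, and only portions with $\tau_i\le\tau_*/r_+$. Each of its members satisfies $r_+\tau_i\le\tilde\tau_i\le r_-\tau_i$. Substituting in (5),

$$\ell\,r_+^{1/3}\,\Delta(\tau_*/r_-)\le\tilde\Delta(\tau_*)\le\ell\,r_-^{1/3}\,\Delta(\tau_*/r_+). \tag{11}$$

By (7), $\ell r_+^{1/3}\ge\ell^{4\nu_-/3}$ and $\ell r_-^{1/3}\le\ell^{4\nu_+/3}$. Now add to (11) the strict inequalities

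$$\ell^{4\nu_-/3}S_0^{4/3}<\tilde S_0^{4/3}<\ell^{4\nu_+/3}S_0^{4/3}.$$

This shows that (9) holds at $\tau_*$, a contradiction. Letting $\tau\to\infty$ in (9) proves (8).

We apply (8) to geometrically similar collisions of opaque nuclei, the idealization behind the relation $N_{coll}\propto N_{part}^{4/3}$ used in [4]. The area and $n_{coll}$ both scale as $N_{part}^{2/3}$, while $n_{part}\propto N_{part}^{1/3}$, so $\gamma=1/2$. The effective exponent $\alpha$ of the thermal yield, taken between any two sizes, thus obeys

$$\tfrac23(1+\nu_-)\le\alpha\le\tfrac23(1+\nu_+). \tag{12}$$

The following choices satisfy (7).

| Loss law | $b_-,\ b_+$ | $\nu_-,\ \nu_+$ | Range of $\alpha$ |
|---|---|---|---|
| Any law (4), with formation times | $0,\ 2$ | $3/8,\ 3/4$ | $11/12$ to $7/6$ |
| Mixed radiative and collisional mean loss | $1,\ 2$ | $2/5,\ 7/10$ | $14/15$ to $17/15$ |
| Bethe–Heitler | $1,\ 1$ | $1/2,\ 11/16$ | $1$ to $9/8$ |
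| LPM | $3/2,\ 3/2$ | $1/2,\ 5/8$ | $1$ to $13/12$ |
| Collisional | $2,\ 2$ | $1/2,\ 1/2$ | exactly $1$ |

These ranges do not depend on $A_s$, the mini-jet cross section or the mini-jet spectrum, so they are the same at RHIC and at the LHC. In (1), by contrast, $\alpha$ moves toward $4/3$ as mini-jets become dominant. The bound $7/6$ cannot be lowered, since (5) approaches it when the $\tau_i$ are fixed and $S_0\to0$.

The exponent $1.14$ of [4] lies in the first range, so it does not by itself identify a non-thermal component. For the total multiplicity, the 0–5% and 70–80% Pb–Pb classes give $\alpha=1.14\pm0.03$ at 5.36 TeV [2] and about $1.20$ at 2.76 TeV [14]. A centrality scan also changes the shape of the overlap, so (12) applies to it only approximately. The local bound (8) needs no assumption about shape.

We next find the yield itself. Let all rates for a parton of momentum $p$ scale as $\kappa\Theta^{1+a}p^{-a}$, with $0\le a\le1$. The three standard mechanisms have $a=0$, $1/2$ and $1$. Time then enters only through $w=\kappa\int_0^\tau\Theta^{1+a}d\tau'$. A mini-jet of initial momentum $p$ has deposited a fraction $\phi(w/p^a)$ of its energy. The whole spectrum has deposited the fraction

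$$\Phi(w)=\langle p\,\phi(w/p^a)\rangle/\langle p\rangle.$$

We assume that $\phi'$ is bounded and that $\phi'(\xi)/\xi^{k-1}$ is non-increasing for some $k$ with $1\le k<4/(1+a)$. Both properties pass to $\Phi$. Continuous loss has $\phi=1-(1-a\xi)_+^{1/a}$ and $k=1$. The solvable LPM cascade of [15] has $\phi=1-e^{-\pi\xi^2}$, with $a=1/2$ and $k=2$.

Write $\mu=1/(2-a)$, and let $n_j$ be the number of mini-jets per binary collision and unit rapidity. Our main result is

$$\boxed{\,S_f=\Big[(A_sn_{part})^{1/\nu}+\chi\,B_h\,n_{coll}\Big]^{\nu},\qquad\nu=\frac{2-a}{3-a}\,} \tag{13}$$

where

$$B_h=(1+\mu)\Big(\frac{g}{3\mu\kappa}\Big)^{\mu}\,n_j\langle p^{2\mu}\rangle\int_0^\infty\xi^\mu\,d\phi(\xi) \tag{14}$$

is assumed finite, and

$$1\le\chi\le\chi_{max}=\left[\frac{3\mu(3-a)}{4-k(1+a)}\right]^{\mu}. \tag{15}$$

To derive it, introduce $U=d\ln w/d\ln\tau=\kappa\Theta^{1+a}\tau/w$. Then $S=g\Theta^{2-a}Uw/\kappa$, and $\Theta\,dS=\varepsilon\,d\Phi$ becomes

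$$dS^{1+\mu}=(1+\mu)\,\varepsilon\,(gUw/\kappa)^\mu\,d\Phi. \tag{16}$$

We have $1+\mu=1/\nu$ and $1+a\mu=2\mu$. The second identity gives

$$\varepsilon\int w^\mu d\Phi=n_{coll}\,n_j\langle p^{2\mu}\rangle\int\xi^\mu d\phi.$$

Integrating (16) therefore gives (13) and (14), with $\chi$ equal to the mean of $(3\mu U)^\mu$ under the weight $w^\mu d\Phi$. It remains to bound $U$.

Since $S$ increases, $\Theta(\tau')\le\Theta(\tau)(\tau/\tau')^{1/3}$ for $\tau'<\tau$. Hence $w\le3\mu\kappa\Theta^{1+a}\tau$, which means $3\mu U\ge1$.

For the upper bound put $Z=g\Theta^{3-a}$ and $\beta=(3-a)/3$. The entropy balance reads $Z+\tau\dot Z/\beta=\varepsilon\kappa\Phi'(w)$. Integrating it and dropping the positive term due to $S_0$, we get

$$Z(\tau)\ge\varepsilon\kappa\beta\int_0^1y^{\beta-1}\,\Phi'\big(w(y\tau)\big)\,dy. \tag{17}$$

Let $M$ be the supremum of $U$ on an arbitrary interval $(0,\tau_1]$. It is finite because $U\to1/(3\mu)$ as $\tau\to0$. On this interval $w(y\tau)\ge y^Mw(\tau)$, and so $\Phi'(w(y\tau))\ge y^{M(k-1)}\Phi'(w(\tau))$. Equation (17) then gives

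$$\frac{\varepsilon\kappa\Phi'}{Z}\le1+\frac{M(k-1)}{\beta},\qquad\text{that is,}\qquad\frac{d\ln Z}{d\ln\tau}\le M(k-1).$$

Thus $\Theta^{1+a}$ grows no faster than $\tau^\lambda$, with $\lambda=M(k-1)(1+a)/(3-a)$. It follows that $w\ge\kappa\Theta^{1+a}\tau/(1+\lambda)$, and hence $M\le1+\lambda$. Solving for $M$ gives $M\le(3-a)/[4-k(1+a)]$, which proves (15).

At all densities, (13)–(15) fix $S_f$ to within a factor $\chi_{max}^\nu$. For continuous loss with $a=0$, $1/2$ and $1$ this factor is $1.14$, $1.32$ and $1.73$. For the cascade it is $1.90$. Moreover, (7) holds with $\nu_\pm=\gamma=\nu$. By (8), $\chi$ therefore depends on the nuclei, the centrality and the transverse position only through

$$x=B_hn_{coll}/(A_sn_{part})^{1/\nu}.$$

A solvable case provides a check. Take continuous loss with $a=1$, units $g=\kappa=1$, and $n$ mini-jets per unit area, all of momentum $p$. Until $w$ reaches $p$, the solution is

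$$S^{2/3}=S_0^{2/3}+n\tau^{2/3},\qquad w=3S_0^{2/3}\tau^{1/3}+n\tau.$$

Here $B_hn_{coll}=np^2/3$. If $u$ is the final value of $n(\tau/S_0)^{2/3}$, then

$$x=\frac{u(3+u)^2}{3},\qquad\chi=\frac{3(3+3u+u^2)}{(3+u)^2}. \tag{18}$$

As $x$ grows, $\chi$ runs from $1$ to $3$ and fills the whole interval (15).

We now turn to the two limits of (13). For $x\to0$ the entropy is nearly constant, so $3\mu U\to1$ and

$$S_f\simeq A_sn_{part}+\nu B_h\,\frac{n_{coll}}{(A_sn_{part})^{\mu}}. \tag{19}$$

Even the first correction to participant scaling is not proportional to $n_{coll}$. A denser medium stops a mini-jet at a higher temperature, where the same energy produces less entropy.

For $S_0\to0$, $\chi$ tends to a constant $\chi_\infty$. To see this, use $w$ as the independent variable. Since $d\tau^{(2-a)/3}/dw\propto S^{-(1+a)/3}$, Eq. (5) becomes

$$S^{4/3}(w)=S_0^{4/3}+C\varepsilon\int_0^w\Big[\int_0^vS(v')^{-(1+a)/3}dv'\Big]^\mu d\Phi(v), \tag{20}$$

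with $C$ a constant. Near $w=0$, Eq. (16) gives $S\ge\text{const}\cdot w^{\nu(k+\mu)}$, uniformly in $S_0$. The resulting bound on the inner integrand is integrable precisely when $k(1+a)<4$. The inner integral is then at most $\text{const}\cdot(1+v)$, so the outer integrand is dominated as well.

Let $D$ be the supremum, over $0<w\le\infty$, of $\limsup S/\liminf S$ as $S_0\to0$. It is finite by (16) and the bounds on $U$. The integral in (20) decreases with $S$ and is homogeneous of degree $-\mu(1+a)/3$. Fatou's lemma, applied in both directions, gives $D\le D^{\mu(1+a)/4}$. The exponent is at most $1/2$, so $D=1$ and the limit exists. Thus

$$S_f\to(\chi_\infty B_hn_{coll})^\nu. \tag{21}$$

With $n_{coll}=\sigma_{NN}t_1t_2$, collisional loss gives $S_f\propto\sqrt{t_1t_2}$. Where both nuclei are opaque this is the empirical law of [7], obtained here without any saturation of mini-jet production. Bethe–Heitler loss gives the power $2/3$ of [10], and LPM loss gives $3/5$.

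The equations are invariant under $\varepsilon\to\ell\varepsilon$, $S\to\ell^\nu S$, $\Theta\to\ell^{1-\nu}\Theta$ at fixed $w$. In the limit (21), the thermal energy $\frac34\Theta S$ at any given stage of deposition is therefore exactly proportional to $n_{coll}$, in spite of the longitudinal work. This is the binary scaling suggested in [4].

That scaling does not survive later expansion. If the energy is evaluated after deposition, at $\tau\propto N_{part}^{1/3}$, its exponent is $(4\alpha-1)/3\le11/9$. We therefore do not claim to derive the fitted value $1.31$.

Equation (21) can be tested without a centrality selection. The two nuclei fluctuate independently, so the integral over impact parameter factorizes:

$$\sigma_{inel}\,\langle dN_{ch}/d\eta\rangle\propto\Big\langle\int t_1^\nu\,d^2x\Big\rangle\Big\langle\int t_2^\nu\,d^2x\Big\rangle. \tag{22}$$

For a rough estimate, give Pb and O the same profile shape, with mass ratio $13$ and radius ratio $\rho=2.04$ [16]. The Pb–Pb to O–O ratio of (22) is then $13^{2\nu}\rho^{4-4\nu}$.

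At 5.36 TeV, the Glauber cross sections are $7.80$ b and $1.36$ b [17]. The Pb–Pb classes of [2] average to $dN_{ch}/d\eta=518$, and the preliminary O–O mean quoted in [18] is about $40$. The ratio is about $74$, against $169$ for binary scaling, and gives $\nu\approx0.64$. At equal centrality the predicted ratio of densities is $13^{2\nu}\rho^{2-4\nu}$, and the 0–5% values $2010$ [2] and $135$ [19] give $\nu\approx0.56$.

Both values lie between $1/2$ and $2/3$. They ignore profile differences, fluctuations and incomplete stopping in oxygen, and are too crude to select a loss mechanism.

## III. Parameters

The coefficient $B_h$ links (13) to the spectrum (2). Let mini-jets in $pp$ collisions fragment with a scale-invariant function $D_h(z)$, and let $n_h$ be the hadron density in the power-law term. Momentum moments factorize under such fragmentation, and the integral over the power-law term is a beta function. For $N>1+\mu$ this gives

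$$n_j\langle p^{2\mu}\rangle=\frac{n_h\,(T^2N)^\mu}{\int_0^1z^{2\mu}D_h(z)\,dz}\;\frac{\Gamma(1+\mu)\,\Gamma(N-1-\mu)}{\Gamma(N-1)}, \tag{23}$$

with $T$ and $N$ taken from $pp$ data. For collisional loss, $B_h\propto n_hT^2N/(N-2)$. All other factors in (14) are independent of the collision energy.

The $pp$ fits of [20] give $N=2+5.25\,s^{-0.093}$ and $T=0.409\,s^{0.03}$ GeV, with $s$ in GeV$^2$. Their power-law density, which we read as a density per event, grows as $s^{0.175}$. Between 200 GeV and 2.76 TeV, $\sigma_{NN}$ grows as $s^{0.075}$ [17]. An unmodified binary term in (1) would then grow as $s^{0.25}$.

Over the same range, (21) and (23) give powers of $s$ equal to $0.20$, $0.19$ and $0.18$ for $a=0$, $1/2$ and $1$, if the change of $\chi_\infty$ is neglected. The measured power is $0.155\pm0.003$ [2]. The limit (21), which omits the more slowly growing participant term, thus removes a half to two thirds of the excess.

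Finally, we consider the mini-jets that leave the medium, treated as test particles, and ask whether they can follow (3). The qualitative effect of quenching on a steep spectrum is well known [21], but here an exact constraint is needed.

Let the initial spectrum be $h(P)\propto P\,(1+P^2/\Lambda^2)^{-N_{pp}}$. Let $e(z;P)$ be the mean fraction of a mini-jet's energy that ends in non-thermal hadrons with momentum above $zP$. We assume only that $e$ does not decrease with $P$.

This holds for all the scaling laws of Sec. II, because $P$ enters through $w/P^a$ and energy moves only to lower momenta. It also holds for any continuous loss whose fractional rate does not increase with momentum. It is preserved by scale-invariant fragmentation and by averaging over paths with $P$-independent weights.

The non-thermal energy above $p$ is $E(p)=\int_p^\infty dP\,P\,h(P)\,e(p/P;P)$. Substituting $P=p/z$ gives

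$$p^{2N_{pp}-3}E(p)\propto\int_0^1dz\;z^{2N_{pp}-4}\Big(1+\frac{z^2\Lambda^2}{p^2}\Big)^{-N_{pp}}e(z;p/z). \tag{24}$$

The integrand does not decrease with $p$ and is bounded by $z^{2N_{pp}-4}$. Hence $p^{2N_{pp}-3}E(p)$ is non-decreasing and tends to a finite positive limit. The surviving mini-jets keep the index $N_{pp}$ at every centrality, as found for the high-$p_T$ term in [4].

A term with $N>N_{pp}$ violates this constraint at finite momentum. Its local index $2Np^2/(T^2N+p^2)$ exceeds $2N_{pp}$ for

$$p^2>\frac{T^2N\,N_{pp}}{N-N_{pp}}, \tag{25}$$

and in that region $p^{2N_{pp}-3}E(p)$ decreases. For $N_{part}=383$ at 2.76 TeV, Eq. (3) and the fits of [20] put this threshold at about $2.8$ GeV, inside the range that the mid-$p_T$ term describes.

That term therefore cannot be a population of quenched mini-jets selected by production point, direction or path length. If it is a physical component, it needs another mechanism, such as collective flow or the momentum-dependent hadronization inside the medium proposed in [22].

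## IV. Conclusion

The energy transfer between the two components of hadron production has been calculated in a boost-invariant model. The additive formula (1) is replaced by (13), whose exponent is set by the loss mechanism and whose hard coefficient is a moment of the $pp$ power-law term. For geometrically similar collisions, no loss law in the class (4) lets the thermal yield grow faster than $N_{part}^{7/6}$, however abundant the mini-jets are. The absence of an additive $N_{coll}$ term in the multiplicity is therefore compatible with a large binary-scaling source of energy.

The surviving mini-jets retain the index $N_{pp}$, so quenching alone does not explain the growth of $N$ in (3). The fitted centrality curves of [4] have not been derived here. A quantitative comparison with them requires (13) to be integrated over a fluctuating geometry and corrected for mini-jet escape.
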